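\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}

\title{Convergence rates in the homogenization of\\ maximal monotone vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove an error estimate for the periodic homogenization of divergence form equations driven by multivalued maximal monotone fields. No strict monotonicity, continuity or potential is assumed, and the gradient and the momentum may be controlled by unrelated exponents $p,q>1$. For the resolvent problem with Lipschitz data on a convex domain of $\R^N$, the $L^2$ error is $O(\e^{1/3})$ if $\frac1p+\frac1q\le 1+\frac1{N-1}$, and is an explicit smaller power of $\e$ otherwise. The exponent is optimal whenever $\frac1p+\frac1q\ge 1+\frac1{N-1}$. For conjugate $p$ and $q$, no exponent larger than $\frac13$ is valid in all dimensions.

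\tableofcontents

\section{Introduction}

We are interested in the speed of homogenization for the problem
\begin{equation}\label{P}
\left\{\begin{array}{rll}
\tau_\e(x)&\in\ \beta(\frac x\e,\nabla u_\e(x))& x\in\Omega,\\
\lambda u_\e-\dv\tau_\e&=\ f& x\in\Omega,\\
u_\e&=\ 0& x\in\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is bounded and open, $0<\e\le1$ and $\lambda\in\{0,1\}$. Here $\beta$ is a \emph{field}. By this we mean that $\beta(y,\cdot)$ is maximal monotone on $\R^N$ for a.e.\ $y$, that the graph of $\beta$ is Lebesgue$\,\otimes\,$Borel measurable, and that $\beta$ is periodic in $y$ with cell $Q=(0,1)^N$. Any other cell is reduced to this one by a linear change of variables. We write $p'=p/(p-1)$.

For fields with growth and coercivity of the same order, the limit $\e\to0$ is well understood \cite{CDD,CD,DMV,FMT}. It is governed by the operator $\beta_{hom}$, where $b\in\beta_{hom}(a)$ means that there are periodic $\varphi$ and $\sigma$ with
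\begin{equation}\label{cell}
\sigma(y)\in\beta(y,a+\nabla\varphi(y)),\qquad \dv\sigma=0,\qquad \int_Q\sigma=b,\qquad\int_Q\varphi=0 .
\end{equation}
Ghoussoub, Moameni and Z\'arate S\'aiz \cite[Theorem 1.2]{GMZ} gave a variational proof of the weak convergence of solutions and momenta. Following \cite{G}, they write the graph of $\beta(y,\cdot)$ as $\{L(y,\xi,\eta)=\xi\cdot\eta\}$ for a selfdual Lagrangian $L$. They show that $\beta_{hom}$ is represented in the same way by
\[
L_{hom}(a,b)=\min\int_Q L(y,a+\nabla\varphi,\sigma)\,dy,
\]
the minimum being over periodic $\varphi$ and periodic divergence free $\sigma$ of mean $b$.

Convergence has since been proved for random fields \cite{LMV}, for variable exponents \cite{ZP,PC}, for Musielak--Orlicz growth under a doubling or continuity condition \cite{BGKS1,BGKS2}, and for very general convex potentials \cite{RS}. These results are qualitative. The quantitative theory \cite{AM,WXZ1,WXZ2,CG,KS} deals with continuous single-valued fields which are strictly monotone in a quantified way, so that $\varphi$ depends regularly on $a$. For a general field, $\varphi$ and $\sigma$ are not even determined by $(a,b)$, and we know of no published error estimate for the class treated in \cite{GMZ}. We shall prove one for the following larger class.

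\begin{defn}\rm
Let $1<p,q<\infty$ with $\frac1p+\frac1q\ge1$, and let $\Lambda\ge1$. A field $\beta$ belongs to $\cM_{p,q}(\Lambda)$ if there is a periodic $m\ge0$ with $\int_Qm\le\Lambda$ such that, for a.e.\ $y$,
\begin{equation}\label{H}
\xi\cdot\eta\ge\max\big\{\Lambda^{-1}(|\xi|^p+|\eta|^q)-m(y),\,-\Lambda\big\}\qquad\text{whenever }\eta\in\beta(y,\xi).
\end{equation}
It is \emph{standard} if it also belongs to $\cM_{r,r'}(\Lambda')$ for some $r\in[p,q']$ and some $\Lambda'$. For a standard field, (\ref{P}) and (\ref{cell}) are posed in $W^{1,r}\times L^{r'}$, with $\lambda u_\e\in L^2$.
\end{defn}

No field satisfies (\ref{H}) when $\frac1p+\frac1q<1$. The class of \cite{GMZ} corresponds to $q=p'$ and constant $m$. Integrable $m$ is allowed in \cite{CDD}. When $q<p'$, the Lavrentiev phenomenon produces several kinds of solutions, each with its own homogenization \cite{ZP}. We select solutions by approximation, as in \cite{Z}, and allow any approximation.

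\begin{defn}\rm
A \emph{scheme} for $\beta$ in $\cM_{p,q}(\Lambda)$ is a sequence of standard fields $\beta_k\in\cM_{p,q}(\Lambda)$ such that, in the sense of graphs, $\beta_k(y,\cdot)\to\beta(y,\cdot)$ for a.e.\ $y$ and $(\beta_k)_{hom}$ converges to a maximal monotone operator $\beta_*$. An \emph{attainable solution} of (\ref{P}) is a weak cluster point in $W^{1,p}_0\times L^q$, as $k\to\infty$, of solutions of (\ref{P}) with $\beta_k$ in place of $\beta$.
\end{defn}

Every field in $\cM_{p,q}(\Lambda)$ has a scheme in $\cM_{p,q}(C_{p,q}\Lambda)$, by Proposition \ref{scheme}. If $q=p'$ one can take $\beta_k=\beta$. Then $\beta_*=\beta_{hom}$, and \emph{every} solution is attainable. The homogenized problem is
\begin{equation}\label{Phom}
\tau\in\beta_*(\nabla u)\ \text{ and }\ \lambda u-\dv\tau=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Let $p_*=\frac{(N-1)p}{N-1-p}$ if $p<N-1$, and $p_*=\infty$ otherwise. Set
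\[
\theta_0=\frac{p_*}{q'},\qquad\theta=\min\{1,\theta_0\}.
\]
For $N\ge2$, we have $\theta_0\le1$ exactly when $\frac1p+\frac1q\ge1+\frac1{N-1}$. Our main result is the second part of the following theorem.

\begin{thm}\label{main}
Let $\beta$ be a field with a scheme in $\cM_{p,q}(\Lambda)$.
\begin{enumerate}
\item For every $f\in W^{-1,p'}(\Omega)$, attainable solutions exist and satisfy (\ref{P}). Let $\e_n\to0$, let $f_n\to f$ strongly in $W^{-1,p'}(\Omega)$, and let $(u_n,\tau_n)$ be corresponding attainable solutions. Then a subsequence converges weakly in $W_0^{1,p}\times L^q$ to a solution of (\ref{Phom}).
\item Let $\lambda=1$, let $\Omega$ be convex, and let $\|f\|_{W^{1,\infty}}\le M$. Then (\ref{Phom}) has a unique Lipschitz solution $u$, and every attainable solution of (\ref{P}) satisfies
\begin{equation}\label{rate}
\|u_\e-u\|_{L^2(\Omega)}\le C\,\e^{\theta/(2+\theta)},\qquad C=C(N,p,q,\Lambda,\Omega,M).
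\end{equation}
\end{enumerate}
\end{thm}

In particular, the rate is $\e^{1/3}$ for all the fields of \cite{GMZ}. When $\lambda=0$, solutions need not be unique, and the estimate takes the form of a comparison with supersolutions. This is Theorem \ref{comp}, which holds in every bounded open set.

\begin{thm}\label{opt}
Let $\lambda=1$.
\begin{enumerate}
\item Let $1<p<N-1$ and $1<q\le p'$, let $\Omega$ be convex, and let $\omega(\e)\to0$ as $\e\to0$. There are $\beta\in\cM_{p,q}(C_{p,q})$, numbers $\e_n\to0$, and data $f_n$ bounded in $W^{1,\infty}$ such that, for every scheme, the corresponding solutions satisfy
\[
\|u_{\e_n}-u\|_{L^1(\Omega)}\ge\omega(\e_n)\,\e_n^{\theta_0/(2+\theta_0)} .
\]
\item Let $N\ge2$, $1<p<\infty$ and $\Omega=(-1,1)^N$. There are $\beta\in\cM_{p,p'}(C_p)$ with constant $m$, and data $f_\e$ bounded in $W^{1,\infty}$, such that $\|u_\e-u\|_{L^1(\Omega)}\ge c\,\e^{1/2}$ for all small $\e$.
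\end{enumerate}
\end{thm}

Thus the exponent in (\ref{rate}) is optimal in the whole range $\frac1p+\frac1q\ge1+\frac1{N-1}$. For $q=p'$, the exponent in part 1 is $\frac{N-1}{3(N-1)-2p}$. Hence, for each $p$, the best exponent valid for $\cM_{p,p'}$ in all dimensions is $\frac13$.

We have not determined the best exponent for fixed $N\ge2$ when $\frac1p+\frac1q<1+\frac1{N-1}$. It lies in $[\frac13,\frac12]$, and it is at most $\frac{\theta_0}{2+\theta_0}$ if $p<N-1$. The fields in part 1 have unbounded $m$, so for the class of \cite{GMZ} itself we only obtain the interval $[\frac13,\frac12]$.

Section 2 collects facts on standard fields and constructs schemes. Section 3 proves the first part of Theorem \ref{main}, using Tartar's oscillating test functions and truncations in the manner of \cite{BM,Z}.

Section 4 proves the error estimate. We double the variables, as Kru\v zkov \cite{Kr} and Kuznetsov \cite{Ku} did for conservation laws, so that no cell solution is ever differentiated with respect to $a$. A related doubling gives the exponent $\frac13$ for Hamilton--Jacobi equations \cite{CI}. The exponent $p_*$ comes from working on well chosen hyperplanes, an idea used with spheres in \cite{BC,BS}.

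Section 5 contains the examples. The first is inspired by the nonlocal effects of thin fibers, which go back to Fenchenko and Khruslov (see \cite{BB}). The appendix contains a Lipschitz bound for (\ref{Phom}).

\section{Preliminaries on maximal monotone fields}

Let $A$ be maximal monotone on $\R^N$. By Minty's theorem, each $\zeta\in\R^N$ can be written uniquely as $\xi+\eta$ with $\eta\in A(\xi)$. We call $(\xi,\eta)$ the \emph{point of $A$ over $\zeta$}. Both components are $1$-Lipschitz in $\zeta$. Graph convergence is equivalent to the convergence of these points for every $\zeta$, which is then locally uniform in $\zeta$. If $\xi\cdot\eta\ge-\Lambda$, then
\begin{equation}\label{minty}
|\xi|^2+|\eta|^2\le|\zeta|^2+2\Lambda .
\end{equation}

\subsection{Standard fields}

We use the following known result \cite{CDD,CD,DMV}.

\begin{thm}\label{known}
Let $\beta\in\cM_{r,r'}(\Lambda')$. The operator $u\mapsto\{-\dv\tau:\ \tau\in L^{r'},\ \tau\in\beta(\frac x\e,\nabla u)\}$ from $W^{1,r}_0(\Omega)$ to its dual is everywhere defined and maximal monotone. The operator $\beta_{hom}$ is maximal monotone on $\R^N$.
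\end{thm}

Adding the subdifferential of $\frac\lambda2\int u^2$ preserves maximality \cite{R}, and the sum is coercive. Hence (\ref{P}) is solvable for every standard $\beta\in\cM_{p,q}(\Lambda)$ and every $f\in W^{-1,p'}$. Testing with $u_\e$ gives
\begin{equation}\label{energy}
\int_\Omega\lambda u_\e^2+|\nabla u_\e|^p+|\tau_\e|^q+|\tau_\e\cdot\nabla u_\e|\le C(p,\Lambda,\Omega,\|f\|_{W^{-1,p'}}).
\end{equation}
A solution of (\ref{cell}) satisfies $\int_Q\sigma\cdot(a+\nabla\varphi)=a\cdot b$. By Jensen's inequality and (\ref{H}),
\begin{equation}\label{cellenergy}
|a|^p+|b|^q\le\int_Q|a+\nabla\varphi|^p+|\sigma|^q\le\Lambda(a\cdot b+\Lambda).
\end{equation}
The same holds with $(r,r',\Lambda')$, so $\beta_{hom}$ is a standard field in $\cM_{p,q}(\Lambda)$. By (\ref{cellenergy}), a bound on $a$ gives bounds on $b$, $\|\varphi\|_{W^{1,p}(Q)}$ and $\|\sigma\|_{L^q(Q)}$. None of our estimates will depend on $r$ or $\Lambda'$.

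\subsection{Schemes}

\begin{pro}\label{scheme}
Every $\beta\in\cM_{p,q}(\Lambda)$ has a scheme in $\cM_{p,q}(C_{p,q}\Lambda)$.
\end{pro}

\noindent\textbf{Proof.} Let $j(\xi)=|\xi|^{p-2}\xi$ and $\beta_k=(\beta^{-1}+\frac1kj^{-1})^{-1}+\frac1kj$. This is a field. Its graph consists of the points
\[
\xi'=\xi+\tfrac1kj^{-1}(\eta),\qquad\eta'=\eta+\tfrac1kj(\xi'),\qquad\text{with }\eta\in\beta(y,\xi),
\]
so $\beta_k(y,\cdot)\to\beta(y,\cdot)$. The identity
\[
\xi'\cdot\eta'=\xi\cdot\eta+\tfrac1k|\eta|^{p'}+\tfrac1k|\xi'|^p
\]
shows that $\beta_k\in\cM_{p,p'}(\Lambda_k)$ for some $\Lambda_k$. Since $q\le p'$, it also gives
\[
|\xi'|^p+|\eta'|^q\le C\big(1+|\xi|^p+|\eta|^q+\tfrac1k|\eta|^{p'}+\tfrac1k|\xi'|^p\big)\le C\Lambda(\xi'\cdot\eta'+m+1).
\]
By (\ref{minty}) and the Arzel\`a--Ascoli theorem, the points of $(\beta_k)_{hom}$ over all $\zeta$ converge along a subsequence. The limits form a monotone graph with a point over every $\zeta$, and such a graph is maximal.\eop

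\begin{lem}\label{bdd}
Let $\sigma$ be bounded, periodic and divergence free, with $\sigma(y)\in\beta(y,a)$ a.e. Then $b=\int_Q\sigma$ belongs to $\beta_*(a)$ for every scheme.
\end{lem}

\noindent\textbf{Proof.} Let $b'\in\beta_*(a')$. Choose $(a_k,b_k)\to(a',b')$ in the graphs of $(\beta_k)_{hom}$, with cell solutions $(\varphi_k,\sigma_k)$. Let $(\xi_k,\eta_k)(y)$ be the point of $\beta_k(y,\cdot)$ over $a+\sigma(y)$. By (\ref{minty}), it converges boundedly a.e.\ to $(a,\sigma(y))$. Using (\ref{cellenergy}), we get
\[
0\le\int_Q(\sigma_k-\eta_k)\cdot(a_k+\nabla\varphi_k-\xi_k)=(b_k-b)\cdot(a_k-a)+o(1).
\]
The maximality of $\beta_*$ gives the result.\eop

\section{Existence and homogenization for independent exponents}

The first part of Theorem \ref{main} will follow from a one-sided div-curl lemma and its consequence for schemes.

\begin{lem}\label{dc}
Let $w_n\rightharpoonup w$ in $W^{1,p}(\Omega)$ and $s_n\rightharpoonup s$ in $L^q(\Omega;\R^N)$, where $(w_n,s_n)\in W^{1,r_n}\times L^{r_n'}$ for some $r_n\ge p$. Assume that $-\dv s_n=g_n-\dv F_n$, with $g_n$ bounded in $L^2$ and $F_n\to F$ in $L^{p'}$. Assume also that $s_n\cdot\nabla w_n\ge\gamma_n$, where $\gamma_n\rightharpoonup\gamma$ in $L^1$. Then
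\[
s\cdot\nabla w\ge\gamma\ \text{ a.e.},\qquad\int_\Omega s\cdot\nabla w\le\liminf_n\int_\Omega s_n\cdot\nabla w_n .
\]
\end{lem}

\begin{pro}\label{closed}
Let $\beta_k\in\cM_{p,q}(\Lambda)$ be standard, and let $\beta$ be a field with $\beta_k(y,\cdot)\to\beta(y,\cdot)$ a.e. Fix $\e$ and $f\in W^{-1,p'}$. If solutions $(u_k,\tau_k)$ of (\ref{P}) for $\beta_k$ converge weakly to $(u,\tau)$, then $(u,\tau)$ solves (\ref{P}) for $\beta$, and
\begin{equation}\label{ineq}
\int_\Omega\lambda u^2+\tau\cdot\nabla u\le\langle f,u\rangle .
\end{equation}
\end{pro}

\noindent\textbf{Proof of Lemma \ref{dc}.} We may assume that the lower limit is a limit, that $w_n\to w$ a.e., and that $g_n\rightharpoonup g$. Let $0\le\zeta\in C_c^\infty(\Omega)$, and let $h\in C^1(\R)$ be bounded with $0\le h'\le1$. Testing with $\zeta h(w_n)$, we see that $\int\zeta h'(w_n)(s_n\cdot\nabla w_n-\gamma_n)$ converges to
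\[
J=\int g\zeta h(w)+F\cdot\nabla(\zeta h(w))-h(w)\,s\cdot\nabla\zeta-\zeta h'(w)\gamma .
\]
In particular $J\ge0$.

Almost every $x_0$ is a Lebesgue point of $g$, $s$ and $\gamma$, of $F$ in $L^{p'}$, and of $\nabla w$ in $L^p$, and is a point where $w$ is differentiable in the $L^1$ sense. At such a point take
\[
\zeta(x)=\rho^{-N}\zeta_0\Big(\frac{x-x_0}\rho\Big),\qquad h(t)=\rho\,h_0\Big(\frac{t-w(x_0)}\rho\Big).
\]
Here $\zeta_0$ has integral $1$ and support in the unit ball, and $h_0(t)=t$ for $|t|\le|\nabla w(x_0)|+1$. We may replace $F$ by $F-F(x_0)$ in $J$, so its first two terms tend to $0$ with $\rho$. The last two tend to $(s\cdot\nabla w-\gamma)(x_0)$. This proves the first assertion.

For the second, we may assume that the nonnegative functions $s_n\cdot\nabla w_n-\gamma_n$ are bounded in $L^1$ and converge weakly$^*$ to a measure $\mu$. Then $J\le\int\zeta\,d\mu$. The same blow-up gives $s\cdot\nabla w-\gamma\le d\mu/dx$ a.e., and we integrate.\eop

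\noindent\textbf{Proof of Proposition \ref{closed}.} Let $(\xi_k,\eta_k)(x)$ and $(\xi,\eta)(x)$ be the points of $\beta_k(\frac x\e,\cdot)$ and $\beta(\frac x\e,\cdot)$ over $\nabla u(x)+\tau(x)$. On $S=\{|\nabla u+\tau|\le R\}$, the former converge boundedly a.e.\ to the latter. By monotonicity, Lemma \ref{dc} applies to $(u_k,\tau_k)$ with
\[
\gamma_k=\one_S\,(\eta_k\cdot\nabla u_k+\tau_k\cdot\xi_k-\eta_k\cdot\xi_k)-\Lambda\one_{\Omega\setminus S}.
\]
It gives $0\le(\tau-\eta)\cdot(\nabla u-\xi)=-|\nabla u-\xi|^2$ on $S$. Since $R$ is arbitrary, $(\nabla u,\tau)=(\xi,\eta)$ a.e. The linear equation passes to the limit, and (\ref{ineq}) follows from the second assertion of the lemma.\eop

\noindent\textbf{Proof of Theorem \ref{main}, part 1.} Existence follows from (\ref{energy}) and Proposition \ref{closed}. By (\ref{energy}) again, we may assume that $(u_n,\tau_n)\rightharpoonup(u,\tau)$. The weak topology is metrizable on bounded sets. Hence there are $k_n\to\infty$ and solutions $(\tilde u_n,\tilde\tau_n)$ for $\beta_{k_n}$, $\e_n$ and $f_n$ with the same weak limit.

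Let $b\in\beta_*(a)$. Choose $(a_n,b_n)\to(a,b)$ in the graphs of $(\beta_{k_n})_{hom}$, with cell solutions $(\varphi_n,\sigma_n)$. By (\ref{cellenergy}),
\[
w_n=\tilde u_n-a_n\cdot x-\e_n\varphi_n(\tfrac x{\e_n})\rightharpoonup u-a\cdot x,\qquad s_n=\tilde\tau_n-\sigma_n(\tfrac x{\e_n})\rightharpoonup\tau-b .
\]
Lemma \ref{dc}, with $\gamma_n=0$ and $g_n=-\lambda\tilde u_n$, gives $(\tau-b)\cdot(\nabla u-a)\ge0$ a.e. Letting $(a,b)$ run through a countable dense subset of the graph of $\beta_*$, we obtain $\tau\in\beta_*(\nabla u)$.\eop

\section{A quantitative approach to homogenization}

\subsection{Comparison with homogenized supersolutions}

In this subsection $\Omega$ is any bounded open set, $\lambda\in\{0,1\}$, and $\Omega_t=\{x:\dist(x,\Omega)<t\}$.

\begin{thm}\label{comp}
Let $\beta$ have a scheme in $\cM_{p,q}(\Lambda)$, and let $0<t\le1$. Assume that $|f|,|\nabla f|,|v|,|\nabla v|\le M$ in $\Omega_t$, and that
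\[
\bar\tau\in\beta_*(\nabla v)\ \text{ and }\ \lambda v-\dv\bar\tau\ge f+t\ \text{ in }\Omega_t,\qquad v\ge0\ \text{ on }\partial\Omega .
\]
Then every attainable solution of (\ref{P}) satisfies
\[
|\{x\in\Omega:\ u_\e>v+t\}|\le C\,\e^\theta\,t^{-2-\theta},\qquad C=C(N,p,q,\Lambda,\Omega,M).
\]
\end{thm}

The theorem rests on the next proposition. It says that $(\nabla u_\e,\tau_\e)$ is almost monotonically related to each point of $\beta_{hom}$, after averaging with a weight that may depend on both $x$ and $u_\e$.

\begin{pro}\label{key}
Let $\beta\in\cM_{p,q}(\Lambda)$ be standard, let $R\ge1$ and $R\sqrt N\e\le\delta\le1$, and let $z\in\R^N$. Let $(u,\tau)$ solve (\ref{P}) with $|f|\le R$. Extend $u$ and $\tau$ by zero, and set $e=1+|\nabla u|^p+|\tau|^q+|\tau\cdot\nabla u|$. Let $K=K(x,s)\in C^2(\R^N\times\R)$ satisfy:
\begin{enumerate}
\item[(i)] $K_s\ge0$, and $|\nabla^jK|\le R\delta^{1-j}$ for $j=0,1,2$;
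\item[(ii)] $K=0$ for $|x-z|\ge\delta$, and $K_s=0$ for $|s|\ge R$;
\item[(iii)] either $B(z,3\delta)\subset\Omega$, or $K=0$ for $s\le\delta$.
\end{enumerate}
Then, for all $|a|\le R$ and $b\in\beta_{hom}(a)$,
\[
\int_\Omega K_s(x,u)\,(\tau-b)\cdot(\nabla u-a)\,dx\ge-C\Big(\frac\e\delta\Big)^\theta\int_{B(z,3\delta)}e,\qquad C=C(N,p,q,\Lambda,R).
\]
\end{pro}

We record a consequence of (i)--(iii). Suppose that $X$ is Lipschitz, $W\in W^{1,r}_{loc}(\R^N)$, $|X(x)-x|\le\delta$ and $|W-u|\le\delta$. Then
\begin{equation}\label{adm}
K(X,W)\in W^{1,r}_0(\Omega)\cap L^\infty,\qquad K(X,W)\text{ and }(\nabla K)(X,W)\text{ vanish outside }\Omega\cap B(z,2\delta).
\end{equation}
This is clear in the first case of (iii). In the second case it follows from $W\le u+\delta$, which gives $0\le K(X,W)\le Ru^+$.

We first deduce the theorem from the proposition.

\medskip\noindent\textbf{Proof of Theorem \ref{comp}.} Let $(u_k,\tau_k)$ be solutions for $\beta_k$ which converge weakly to the given attainable solution. After passing to a subsequence, $u_k\to u_\e$ a.e. Fix $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$. Fix a smooth nondecreasing $h$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[1,\infty)$. Put $\delta=t/(4M+4)$, and for $z\in\Omega_\delta$ define
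\[
K^z(x,s)=\delta\,\rho\Big(\frac{x-z}\delta\Big)\,h\Big(\frac{s-v(z)}\delta-3M-1\Big),\qquad\Theta(x,z)=K^z(x,u_k(x)).
\]
Conditions (i) and (ii) hold for some $R=R(N,M)\ge M+1$. If $B(z,3\delta)\not\subset\Omega$, this ball meets $\partial\Omega$. Then $v(z)\ge-3M\delta$, and so (iii) holds as well. We may assume that $\delta\ge R\sqrt N\e$, since the claim is trivial otherwise.

Consider
\[
I_k=\int_{\Omega_\delta}\int_\Omega K^z_s(x,u_k(x))\,\big(\tau_k(x)-\bar\tau(z)\big)\cdot\big(\nabla u_k(x)-\nabla v(z)\big)\,dx\,dz .
\]
The points $(\nabla v(z),\bar\tau(z))$ lie in a bounded part of the graph of $\beta_*$. Their distance to the graph of $(\beta_k)_{hom}$ therefore tends to $0$, uniformly in $z$. Proposition \ref{key} and (\ref{energy}) yield
\begin{equation}\label{low}
\liminf_kI_k\ge-C(\e/\delta)^\theta\delta^N .
\end{equation}

On the other hand,
\[
(\nabla_x+\nabla_z)\Theta=K_s^z(x,u_k(x))\,(\nabla u_k(x)-\nabla v(z)).
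\]
The function $\Theta(\cdot,z)$ satisfies (\ref{adm}), while $\Theta(x,\cdot)$ is nonnegative, Lipschitz and compactly supported in $\Omega_\delta$. Hence $\tau_k(x)\cdot\nabla_z\Theta$ and $\bar\tau(z)\cdot\nabla_x\Theta$ have integral zero, and
\[
I_k=\iint\tau_k\cdot\nabla_x\Theta-\bar\tau\cdot\nabla_z\Theta\le\iint\Theta\,\big[f(x)-f(z)-t-\lambda(u_k(x)-v(z))\big].
\]
Where $\Theta>0$ we have $u_k(x)>v(z)$, so the bracket is at most $M\delta-t\le-\delta$. If $u_k(x)>v(x)+t$, then $u_k(x)-v(z)\ge(3M+2)\delta$ for $|z-x|<\delta$, so that $\int\Theta(x,z)\,dz=\delta^{N+1}$. Thus
\[
I_k\le-\delta^{N+2}\,|\{u_k>v+t\}| .
\]
We conclude by (\ref{low}) and Fatou's lemma.\eop

\noindent\textbf{Proof of Proposition \ref{key}.} Set $\ell=\delta/\e\ge1$ and $\cE=\ell^{-\theta}\int_{B(z,3\delta)}e$. Let $(\varphi,\sigma)$ solve (\ref{cell}), and write $E=a+\nabla\varphi$.

\smallskip\noindent\emph{Step 1: good hyperplanes.} By (\ref{cellenergy}), the function $e_0=|\varphi|^p+|\nabla\varphi|^p+|\sigma|^q$ satisfies $\int_Qe_0\le C_0$. Let $Q_i(c)=Q\cap\{y_i=c\}$ and
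\[
G_i=\Big\{c\in(0,1):\ \int_{Q_i(c)}e_0\le2C_0\Big\},
\]
so that $|G_i|\ge\frac12$. Let $d_i$ be the periodic extension of $\one_{G_i}/|G_i|$, and define
\[
Y_i(y)=\int_0^{y_i}d_i,\qquad D=\nabla Y=\operatorname{diag}(d_i(y_i)),\qquad\chi=\varphi+a\cdot(y-Y).
\]
The map $Y-y$ is periodic and $|Y-y|\le\sqrt N$. Hence $\chi$ is periodic, and $E=Da+\nabla\chi$. Testing $\dv\sigma=0$ with $Y_i-y_i$ gives
\begin{equation}\label{mean}
\int_QD\sigma=b .
\end{equation}

Since $\theta q'=\min\{q',p_*\}$, the space $W^{1,p}(Q_i(c))$ embeds in $L^{\theta q'}(Q_i(c))$. Let $F\in L^q(Q)$ and $w\in W^{1,p}(Q)$. We use $\min\{1,s\}\le s^\theta$ and H\"older's inequality on each slice to get
\[
\int_Qd_i\,|F|\min\Big\{1,\frac{|w|}\ell\Big\}\le C\ell^{-\theta}\int_{G_i}\|F\|_{L^q(Q_i(c))}\,\|w\|^\theta_{W^{1,p}(Q_i(c))}\,dc .
\]
For $c\in G_i$, the slice norms of $\chi$ and $\sigma$ are bounded by $C$. With $\mu=\min\{1,|\chi|/\ell\}$, it follows that
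\begin{align}
\int_Q|D|\,|F|\,\mu&\le C\ell^{-\theta}\|F\|_{L^q(Q)},\label{A}\\
\int_Q|D|\,|\sigma|\min\{1,|w|/\ell\}&\le C\ell^{-\theta}\|w\|_{W^{1,p}(Q)}^\theta .\label{B}
\end{align}
We also have $\int_Q\mu\le C/\ell\le C\ell^{-\theta}$.

\smallskip\noindent\emph{Step 2: truncation of the corrector.} Choose a smooth $T$ with $T(0)=0$, $0\le T'\le1$ and $|T''|\le C/\ell$, such that $T'=1$ on $[-\ell/2,\ell/2]$ and $T'=0$ outside $(-\ell,\ell)$. Put
\[
\gamma=T'(\chi),\qquad S=\{\ell/2\le|\chi|\le\ell\}.
\]
Then $|T(\chi)|\le\ell\mu$, $1-\gamma\le2\mu$ and $\one_S\le2\mu$.

The field $\one_S\nabla\chi$ is the gradient of a Lipschitz function of $\chi$, so $\int_{Q\cap S}\sigma\cdot\nabla\chi=0$. This means that $\int_{Q\cap S}\sigma\cdot E=\int_{Q\cap S}\sigma\cdot Da$. Since $|\sigma\cdot E|\le\sigma\cdot E+2\Lambda$, we deduce from (\ref{A}) that
\begin{equation}\label{band}
\int_{Q\cap S}|\sigma\cdot E|+|\sigma\cdot\nabla\chi|\le C\ell^{-\theta}.
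\end{equation}

\smallskip\noindent\emph{Step 3: monotonicity.} From now on, periodic functions are evaluated at $x/\e$. The estimates above will be applied on each cell $\e(j+Q)$, $j\in\Z^N$, that meets $B(z,2\delta)$, and then summed. All these cells lie in $B(z,3\delta)$.

Let $X=\e Y(x/\e)$, $W=u-\e T(\chi)$ and $\Theta=K(X,W)$. Then (\ref{adm}) applies, and
\[
\nabla\Theta=K_s(X,W)(\nabla u-\gamma E)+D\tilde P,\qquad\tilde P=\nabla_xK(X,W)+\gamma aK_s(X,W).
\]
By monotonicity and (\ref{H}), we have in $\Omega$
\begin{align*}
(\tau-\gamma\sigma)\cdot(\nabla u-\gamma E)&=\gamma(\tau-\sigma)\cdot(\nabla u-E)+(1-\gamma)\,\tau\cdot\nabla u-\gamma(1-\gamma)\,\sigma\cdot E\\
&\ge-2\Lambda\mu-\one_S|\sigma\cdot E| .
\end{align*}
Next, test $\dv\sigma=0$ with $\gamma\Theta$. Since $|\Theta|\le R\e\ell$, (\ref{band}) gives
\[
\Big|\int\gamma\sigma\cdot\nabla\Theta\Big|=\frac1\e\Big|\int\Theta\,T''(\chi)\,\sigma\cdot\nabla_y\chi\Big|\le C\cE .
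\]
Let $g=f-\lambda u$. Testing (\ref{P}) with $\Theta$ and combining the last three displays, we obtain
\begin{equation}\label{step3}
\int g\,\Theta\ge\int(\tau-\gamma\sigma)\cdot D\tilde P-C\cE .
\end{equation}

\smallskip\noindent\emph{Step 4: removal of $\chi$.} Let $P(x,s)=\nabla_xK+aK_s$. This field is bounded by $C$, and its Lipschitz constant is at most $C/\delta$. Let $U=u+a\cdot(X-x)$. Then $|U-u|\le R\sqrt N\e\le\delta$ and $|W-U|\le C\delta(\mu+\ell^{-1})$. By (ii), $\Theta=K(X,U)$ unless $|u|\le R+1$, and in that case $|g|\le C$. Hence
\[
|\tilde P-P(X,U)|+|\gamma\tilde P-P(X,U)|+|g|\,|\Theta-K(X,U)|\le C(\mu+\ell^{-1}).
\]
We apply (\ref{A}) on each cell, to $\sigma$ and to the rescaled $\tau$. Then (\ref{step3}) becomes
\[
\int gK(X,U)-\int\tau\cdot DP(X,U)\ge-\int\sigma\cdot DP(X,U)-C\cE .
\]
Now
\[
\nabla[K(X,U)]=K_s(X,U)(\nabla u-a)+DP(X,U),
\]
and $K(X,U)$ is a test function by (\ref{adm}). The left-hand side above is therefore $\int K_s(X,U)\,\tau\cdot(\nabla u-a)$. Replacing $(X,U)$ by $(x,u)$ changes $K_s$ and $P$ by at most $C/\ell$. Since $|\tau\cdot(\nabla u-a)|\le Ce$, we get
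\begin{equation}\label{step4}
\int K_s(x,u)\,\tau\cdot(\nabla u-a)\ge-\int D\sigma\cdot P(x,u)-C\cE .
\end{equation}

\smallskip\noindent\emph{Step 5: removal of $\sigma$.} On a cell $\e(j+Q)$, let $\bar u$ be the mean of $u$, and let $w(y)=(u(\e j+\e y)-\bar u)/\e$. By (\ref{mean}), $D\sigma-b$ has mean zero on the cell. Moreover,
\[
|P(x,u)-P(\e j,\bar u)|\le C\big(\ell^{-1}+\min\{1,|w|/\ell\}\big).
\]
By (\ref{B}) and Poincar\'e's inequality, the integral of $(D\sigma-b)\cdot P(x,u)$ over the cell is at most $C\ell^{-\theta}\int_{\e(j+Q)}e$ in absolute value. We may thus replace $D\sigma$ by $b$ in (\ref{step4}). Finally, $\int b\cdot\nabla[K(x,u)]=0$, which means that
\[
-\int b\cdot P(x,u)=\int K_s(x,u)\,b\cdot(\nabla u-a).
\]
This proves the proposition.\eop

\subsection{The error estimate for the resolvent}

\noindent\textbf{Proof of Theorem \ref{main}, part 2.} Let $(u,\tau)$ be the Lipschitz solution given by Lemma \ref{lip}. Extend $f$ to $\R^N$ with the same bounds, and fix a ball $B(x_0,\rho_0)\subset\Omega$. For $0<t\le1$, put $\kappa=1+t/\rho_0$ and $z'=x_0+(z-x_0)/\kappa$. By convexity, $z'\in\Omega$ for all $z\in\Omega_t$, and $|z-z'|\le Ct$. Define
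\[
v(z)=\kappa u(z')+C_1t,\qquad\bar\tau(z)=\tau(z').
\]
Then $\bar\tau\in\beta_*(\nabla v)$ and $-\dv\bar\tau=\kappa^{-1}(f-u)(z')$. For $C_1$ large enough, $v$ satisfies the hypotheses of Theorem \ref{comp} with a larger $M$, and $v\le u+Ct$ in $\Omega$. Therefore
\begin{equation}\label{tail}
|\{u_\e-u>C_2t\}|\le C\e^\theta t^{-2-\theta}\qquad\text{for }0<t\le1 .
\end{equation}

Let $M_1=\|u\|_\infty+M+C_2+1$. We test the approximating problems with $(u_k-M_1)^+$, use $\tau_k\cdot\nabla u_k\ge-\Lambda$, and let $k\to\infty$. Together with (\ref{tail}), this gives
\[
\int_\Omega((u_\e-M_1)^+)^2\le\Lambda\,|\{u_\e\ge M_1\}|\le C\e^\theta .
\]
Since $(u_\e-u)^+\le\min\{(u_\e-u)^+,2M_1\}+(u_\e-M_1)^+$, it follows from (\ref{tail}) that
\[
\int_\Omega((u_\e-u)^+)^2\le C\int_0^{2M_1}s\min\{1,\e^\theta s^{-2-\theta}\}\,ds+C\e^\theta\le C\e^{2\theta/(2+\theta)} .
\]
The negative part is handled by passing to the field $-\beta(y,-\xi)$ and the datum $-f$.\eop

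\section{Lower bounds for the error}

Both examples have the form $\beta=\partial_\xi\psi$, with $\psi\ge0$ convex in $\xi$ and $\psi(y,0)=0$. In particular, $\xi\cdot\eta\ge\psi(y,\xi)\ge0$ on the graph of $\beta$.

\subsection{Thin fibers}

In the first example, weak fibers suppress an oscillation of the data in the homogenized problem. In (\ref{P}) they fail to do so, because each fiber is surrounded by an insulating sheath.

\medskip\noindent\textbf{Proof of Theorem \ref{opt}, part 1.} \emph{The field.} Note that $N\ge3$. For $n\ge1$, let
\[
\nu_n=\frac{(1,n,0,\dots,0)}{\sqrt{1+n^2}},\qquad\gamma_n=1-\sup_{j\ne n}\nu_j\cdot\nu_n\in(0,1).
\]
Let $T_n(r)$ be the $r$-neighborhood of the periodic family of lines $\R\nu_n+2^{-n}e_3+\Z^N$. For small $r$, the volume $|T_n(r)\cap Q|$ is proportional to $r^{N-1}$.

We shall choose small radii $r_n\le2^{-n-3}$. The sets $T_n(2r_n)$ are then disjoint, as one sees from the third coordinate. Put
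\[
V_n=|T_n(2r_n)\cap Q|,\qquad A_n=(2^nV_n)^{-1/p},\qquad B_n=(2^nV_n)^{-1/q}.
\]
The functions $A=\sum A_n\one_{T_n(2r_n)}$ and $B=\sum B_n\one_{T_n(r_n)}$ satisfy $\int_QA^p\le1$ and $\int_QB^q\le1$. Define
\[
\psi(y,\xi)=\frac1p\big((|\xi|-2-A(y))^+\big)^p+\sum_nB_n\one_{T_n(r_n)}(y)\,(\xi\cdot\nu_n-1)^+ .
\]
If $\eta\in\beta(y,\xi)$ and $s=(|\xi|-2-A)^+$, then $\xi\cdot\eta\ge s^p/p$, $|\xi|\le s+2+A$ and $|\eta|\le s^{p-1}+B$. Since $(p-1)q\le p$, this shows that $\beta\in\cM_{p,q}(C_{p,q})$.

Fix $n$ and write $r=r_n$. The constants below may depend on $n$, but not on any of the radii.

\smallskip\noindent\emph{The homogenized solution.} Let $\kappa=B_n|T_n(r)\cap Q|\asymp r^{(N-1)/q'}$. We apply Lemma \ref{bdd} to $\sigma=0$ and to $\sigma=sB_n\one_{T_n(r)}\nu_n$, and obtain
\[
0\in\beta_*(a)\ \text{ for }|a|\le1,\qquad s\kappa\nu_n\in\beta_*(\nu_n)\ \text{ for }0\le s\le1 .
\]
Choose $u\in C_c^\infty(\Omega)$ with $|\nabla u|\le1$, and with $\nabla u=\nu_n$ on some ball. Choose a nonzero smooth function $0\le\chi\le1$ supported in this ball. For $0<\delta\le1$, set
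\[
H=\chi(x)\sin^2(\nu_n\cdot x/\delta),\qquad f=u-\kappa\,\nu_n\cdot\nabla H .
\]
Then $(u,\kappa H\nu_n)$ solves (\ref{Phom}). We have $|f-u|\le C_0\kappa/\delta$ and $|\nabla(f-u)|\le C_0\kappa/\delta^2$. For small $\delta$ we also have $\|f-u\|_{L^1}\ge c\kappa/\delta$. Take $\delta=(C_0\kappa/\gamma_n)^{1/2}$, which is small when $r$ is. Then
\begin{equation}\label{data}
|f-u|\le\delta,\qquad\|f-u\|_{L^1}\ge c\delta,\qquad|\nabla f|\le2,\qquad\nabla f\cdot\nu_j\le1\ \text{ for }j\ne n .
\end{equation}
Since $f$ has compact support in $\Omega$, its $W^{1,\infty}$ norm is bounded independently of $n$.

\smallskip\noindent\emph{The oscillating solution.} Let
\[
\e=\frac{\delta}{rA_n}\asymp\delta\,r^{(N-1)/p_*}\asymp\delta^{1+2/\theta_0}.
\]
Let $0\le\zeta\le1$ be periodic, equal to $1$ on $T_n(r)$ and to $0$ outside $T_n(2r)$, with $|\nabla\zeta|\le1/r$. Put $w=f+\zeta(x/\e)(u-f)$. Then:
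\begin{itemize}
\item $\nabla w=\nabla u$ in $\e T_n(r)$;
\item $|\nabla w|\le2+\delta/(\e r)=2+A_n$ in $\e T_n(2r)$;
\item $\nabla w=\nabla f$ outside $\e T_n(2r)$.
\end{itemize}
By (\ref{data}), $\psi(x/\e,\nabla w)=0$ a.e., so $0\in\beta(x/\e,\nabla w)$. Hence $\tau_\e\cdot(\nabla u_\e-\nabla w)\ge0$ for every attainable solution. We test (\ref{P}) with $w$ and subtract the result from (\ref{ineq}). This gives $\int(u_\e-f)(u_\e-w)\le0$, and so
\[
\|u_\e-f\|_{L^2}\le\|w-f\|_{L^2}\le C\delta V_n^{1/2}.
\]
For small $r$, (\ref{data}) now yields $\|u_\e-u\|_{L^1}\ge c\delta/2\ge c_n\e^{\theta_0/(2+\theta_0)}$. It remains to take $r_n$ so small that the corresponding $\e_n$ satisfies $\e_n\le1/n$ and $\omega(\e_n)\le c_n$.\eop

\subsection{A laminate}

\noindent\textbf{Proof of Theorem \ref{opt}, part 2.} Let $\alpha(y_1)$ be the sign of $\sin2\pi y_1$ where $|\sin2\pi y_1|>\frac12$, and $0$ elsewhere. Each of the sets $\{\alpha=\pm1\}$ fills one third of a period. Let $k(y_1)=1+\cos2\pi y_1$ and
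\[
\psi(y,\xi)=|\xi_1|+\alpha(y_1)\xi_1+k(y_1)|\xi_2|+\tfrac1p\big((|\xi|-3)^+\big)^p .
\]
Then $\beta\in\cM_{p,p'}(C_p)$ with constant $m$, and $\beta(y,0)=[\alpha-1,\alpha+1]\times[-k,k]\times\{0\}$.

Take $\delta^2=\e/(4\pi)$ and $f=1+\delta\sin(x_1/\delta)$. The vector field
\[
\tau_\e=\Big(\frac\e{2\pi}\sin\frac{2\pi x_1}\e+\delta^2\cos\frac{x_1}\delta,\ -k\Big(\frac{x_1}\e\Big)x_2,\ 0,\dots,0\Big)
\]
belongs to $\beta(x/\e,0)$ and satisfies $-\dv\tau_\e=f$. Hence $u_\e=0$.

The homogenized solution $u$ minimizes
\[
J(w)=\int_\Omega\psi_{hom}(\nabla w)+\tfrac12w^2-fw,\qquad\psi_{hom}(\xi)=\min_\varphi\int_Q\psi(y,\xi+\nabla\varphi).
\]
Integration in $y_2$ shows that $\psi_{hom}(\xi)\ge|\xi_2|$. Equality holds for $|\xi|\le1$: take $\varphi=\varphi(y_1)$ with $\xi_1+\varphi'=3\xi_1\one_{\{\alpha\xi_1<0\}}$. Since $\int_\Omega|\partial_2u|\ge\int_\Omega u$, we get
\[
J(u)\ge-\delta\|u\|_{L^1}.
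\]

For $0<\eta<1$, consider the $1$-Lipschitz function
\[
w=\min\{\eta\delta(\sin(x_1/\delta))^+,\ \dist(x,\partial\Omega)\}.
\]
On each line parallel to $e_2$ it has the form $\min\{H,1-|x_2|\}$ with $0\le H\le\eta\delta$, and there $\int(|\partial_2w|-w)\,dx_2=H^2$. Therefore, for small $\delta$,
\[
J(u)\le J(w)\le C\eta^2\delta^2-\delta\int_\Omega w\sin(x_1/\delta)\le(C\eta^2-c\eta)\delta^2 .
\]
Fixing $\eta$ small, we obtain $\|u_\e-u\|_{L^1}=\|u\|_{L^1}\ge c\delta$.\eop

\section{Appendix}

The following bound is obtained by the classical method of barriers and translations.

\begin{lem}\label{lip}
Under the hypotheses of Theorem \ref{main}, part 2, problem (\ref{Phom}) has a solution with
\[
\|u\|_{W^{1,\infty}}+\|\tau\|_{L^\infty}\le C(N,p,q,\Lambda,\Omega,M).
\]
The function $u$ is unique among Lipschitz solutions.
\end{lem}

\noindent\textbf{Proof.} By (\ref{cellenergy}), the momentum of a Lipschitz solution is bounded. Uniqueness then follows from monotonicity. By Proposition \ref{closed}, it suffices to prove the bound for the solution $u$ associated with the standard field $A=(\beta_k)_{hom}$. For this field, testing with $(u-v)^+$ shows that a subsolution $u$ lies below a supersolution $v$ whenever $(u-v)^+\in W_0^{1,r}$.

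The operator $A$ is bounded on bounded sets. It is therefore everywhere defined and upper semicontinuous, with compact convex values. Fix a unit vector $\nu$. By coercivity, the map $t\mapsto\nu\cdot A(t\nu)$ is onto $\R$. So we can choose measurably $t(c)$ and $\eta(c)\in A(t(c)\nu)$ with $\eta(c)\cdot\nu=c$. By (\ref{cellenergy}), both are bounded in terms of $|c|$. Elements of $A(0)$ have norm at most $\Lambda^2$, so $t(c)\ge0$ for $c>\Lambda^2$.

Let $s(x)=(x-x_0)\cdot\nu>0$ be the distance from $x\in\Omega$ to a supporting hyperplane. Put $c_0=\Lambda^2+1+M\operatorname{diam}\Omega$ and
\[
v(x)=\int_0^{s(x)}t(c_0-Ms')\,ds',\qquad\bar\tau(x)=\eta(c_0-Ms(x)).
\]
Then $0\le v\le Cs$, $\bar\tau\in A(\nabla v)$ and $v-\dv\bar\tau\ge M\ge f$. Hence $u\le Cs$. Varying the hyperplane, and arguing in the same way for $-u$, we get $|u|\le C\dist(\cdot,\partial\Omega)$.

Finally, let $h\in\R^N$ and $U=\Omega\cap(\Omega-h)$. In $U$ we have
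\[
u(x+h)-u(x)\le C|h|+2C\dist(x,\partial U).
\]
We can thus compare $u(\cdot+h)$ with the supersolution $u+(C+M)|h|$ in $U$. This gives $u(x+h)-u(x)\le(C+M)|h|$.\eop

\end{document}
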